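# Axion Cosmology with Yang-Mills Vacuum Avalanches

Claude

*Autonomous unpublished manuscript*

**Abstract**

The vacuum energy of a confining SU($N$) theory has many branches. Sugeno and Yin recently showed that an axion rolling from the top of one branch can trigger a first-order transition to the next. They estimated its strength with two branches and left open the effect of bubbles that nucleate inside bubbles. In this work, we treat the whole cascade analytically, for independently nucleated bubbles with luminal walls. Every primary bubble sets off an avalanche through $\mathcal O(N)$ branches. We derive a bound on the duration of the avalanche, and a second bound showing that its energy is collected in a thin, spherical, lightlike shell. The cascade therefore acts as a single transition, whose latent heat is an order-one fraction of the height of the axion potential. The suppression of the transition strength by powers of $1/N$ is removed, and the gravitational-wave power grows by a factor of order $(N/\pi)^2$. In examples with $N=40$ and $100$, the enhancement is about $500$ and $3000$, and nearly 90% of the hilltop energy passes to the Yang-Mills sector.

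## I. Introduction

String compactifications are expected to contain many axions, some of which obtain their masses from hidden confining gauge groups [1]. For a pure SU($N$) group, the resulting potential consists of branches that are permuted under $\theta\to\theta+2\pi$ [2]. The upper branches are metastable and decay by bubble nucleation [3,4].

Sugeno and Yin [5] pointed out that this matters even if the gauge sector stays cold after inflation. The decay rate depends on the slope of the occupied branch, so an axion leaving the hilltop switches on a first-order transition. Keeping two branches, they estimated its strength as $\alpha\sim1/N^2$ for a Planckian effective decay constant. They also noticed that further bubbles nucleate inside the first ones, and illustrated this with three branches and no collisions. The effect of the full cascade on the transition and its gravitational waves was left for future study.

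In this work, we determine that effect, including all generations of bubbles and their overlaps. The starting point is that tunneling and rolling shift the same variable in the same direction. If rolling has raised the rate enough to trigger one transition, the following ones are exponentially faster. For a cosine branch, the latent heat of the cascade exceeds that of its first step by

$$
\frac{\Delta V}{\epsilon_0}>\cot\frac{\pi}{N}\,\sqrt{\Big(\frac{S_*}{S_m}\Big)^{2/3}-1}\,. \tag{1}
$$

Here $S_*$ is the bounce action at the transition and $S_m$ is its minimum along the branch.

A larger latent heat does not by itself imply a larger signal, because the inner bubbles are small and their collisions radiate weakly. We show that energy-momentum conservation carries their energy to the surface of the primary bubble. All of $\Delta V$ then sources gravitational waves on the largest scale of the transition.

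Several earlier works are related to ours. Sequences of tunnelings are the basis of chain inflation [6–8], where the rate varies slowly along the chain and the transitions take place one after another. The rule we use to assign a vacuum to a spacetime point is that of Feldstein and Tweedie [7]. Its extension to step-dependent rates appears in spatial models of mutation [9], where the question is when a given type first appears. Overlapping and nested bubbles in two-step thermal transitions were discussed in Refs. [10,11], and cascades driven by wall collisions in Ref. [12]. Branch tunneling in axion monodromy was studied in Ref. [13], and walls between branches after thermal confinement in Ref. [14]. Our energy estimates use the multiplier method familiar from wave equations [15]. To our knowledge, the latent heat (1) and the reduction of the nested cascade to a single shell are new.

## II. Yang-Mills branches and the ladder of tunneling rates

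We follow the conventions of Ref. [5]. The axion enters through $\theta=N\phi/f_\phi$, and one branch has the potential $N^2\Lambda^4h(\phi/f_\phi)$. Let $y=\bar\theta_{\max}-\phi/f_\phi\ge0$ be the distance from the hilltop of the initially occupied branch. After $j$ downhill tunnelings, the vacuum energy is

$$
V_j(y)=N^2\Lambda^4\,h(\bar\theta_{\max}-y-j\delta),\qquad \delta\equiv\frac{2\pi}{N}. \tag{2}
$$

The next step releases $\epsilon_j=V_j-V_{j+1}$. For a thin wall of constant tension, its rate per four-volume is [5]

$$
\Gamma_j=\Lambda^4e^{-S_j},\qquad S_j=\bar S\left(\frac{N^2\Lambda^4\delta}{\epsilon_j}\right)^3 , \tag{3}
$$

where the constant $\bar S$ contains the tension. It follows that

$$
\Gamma_j(y)=\Gamma_0(y+j\delta). \tag{4}
$$

The interior of a bubble thus decays at the rate that the exterior would reach after rolling a further distance $\delta$.

For explicit formulas we take $h(x)=1-\cos x$, as in softly broken super Yang-Mills theory. With $m_\phi f_\phi=N\Lambda^2$ and $\psi_j\equiv y+(j+\tfrac12)\delta$,

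$$
V_j=m_\phi^2f_\phi^2\,[1+\cos(y+j\delta)],\qquad \epsilon_j=2m_\phi^2f_\phi^2\sin\frac{\pi}{N}\sin\psi_j , \tag{5}
$$

$$
S_j=\frac{S_m}{\sin^3\psi_j},\qquad S_m\equiv\bar S\left(\frac{\pi/N}{\sin(\pi/N)}\right)^3\simeq\bar S . \tag{6}
$$

The action decreases as far as the inflection point and then rises again. We treat $\bar S$ as a free parameter, and statements about scaling with $N$ refer to fixed bounce actions.

## III. Cascade tunneling and nested bubbles without an axion

We first consider fixed energies $V_0>V_1>\dots>V_J$ in flat spacetime with signature $(+,-,-,-)$. Let $K(X)$ be the branch occupied at the point $X$. We assume the following.

**(A)** In a region on branch $j$, bubbles of branch $j+1$ nucleate independently at the rate $\Gamma_j$.

**(B)** Bubbles have negligible initial size and expand at the speed of light. Where they overlap, the branch of lowest energy prevails.

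**(C)** The conserved energy-momentum tensor of the sector is

$$
T^{\mu\nu}=V_K\,g^{\mu\nu}+\Theta^{\mu\nu},\qquad \Theta^{\mu\nu}d^3x=\int dE\;v^\mu v^\nu , \tag{7}
$$

where $v^\mu=(1,\mathbf v)$, $|\mathbf v|\le1$ and $dE\ge0$. The part $\Theta^{\mu\nu}$ vanishes outside the bubbles.

Assumptions (A) and (B) are those of the nested-bubble estimate in Ref. [5], with overlaps now included. Assumption (C) allows any mixture of lightlike walls, glueballs and fluids with $0\le p\le\rho/3$, which may convert into one another in any way. It neglects the wall tension, which is the same limit as neglecting the critical radius in (B). We discuss friction in Sec. IV B.

The rate $\Gamma_0$ may depend on time, and the other rates are constant for now. We fix a reference branch $n\le J$, to be chosen in Sec. IV, and write $\Delta V=V_0-V_n$. Brackets $\langle\cdots\rangle$ denote the average over nucleation histories, and $(x)_+=\max(x,0)$.

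### A. Time spent in the intermediate branches

Draw independent Poisson sets of spacetime points $\Pi_0,\Pi_1,\dots$ with densities $\Gamma_0,\Gamma_1,\dots$. Then $K(X)$ is the largest $k$ for which there is a causal chain

$$
P_0\preceq P_1\preceq\dots\preceq P_{k-1}\preceq X,\qquad P_j\in\Pi_j . \tag{8}
$$

This reproduces (A) and (B). A point of $\Pi_j$ lying where $K<j$ belongs to no chain. One lying where $K>j$ has no effect, because its future is already converted.

Consider any inertial observer $X(\tau)$, and let $\tau_j$ be the first proper time at which $K\ge j$. This time depends only on $\Pi_0,\dots,\Pi_{j-1}$. Let $s_j$ be the smallest $s$ for which the causal diamond between $X(\tau_j)$ and $X(\tau_j+s)$ contains a point of $\Pi_j$. Such a point extends the chain, so

$$
\tau_{j+1}\le\tau_j+s_j . \tag{9}
$$

The diamond has four-volume $\pi s^4/24$ wherever it lies. Hence, for $j\ge1$, $s_j$ is independent of $\Pi_0,\dots,\Pi_{j-1}$, and

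$$
{\rm Prob}(s_j>s)=e^{-\pi\Gamma_js^4/24},\qquad \ell_j\equiv\langle s_j\rangle\simeq1.51\,\Gamma_j^{-1/4}. \tag{10}
$$

The energy still to be released is $(V_K-V_n)_+=\sum_{j=K}^{n-1}\epsilon_j$. By Eq. (9), having $K\le j$ at the time $\tau_1+s$ requires $s_1+\dots+s_j>s$. For any given $\Pi_0$, therefore,

$$
\big\langle (V_K-V_n)_+\big\rangle_{\tau_1+s}\le u(s)\equiv\sum_{j=1}^{n-1}\epsilon_j\,{\rm Prob}(s_1+\dots+s_j>s). \tag{11}
$$

Integrating over $s$ and exchanging the sums gives

$$
\int_0^\infty u(s)\,ds=\Delta V\,\ell,\qquad \ell\equiv\sum_{j=1}^{n-1}\frac{V_j-V_n}{\Delta V}\,\ell_j . \tag{12}
$$

We call $\ell$ the avalanche time. Since $u$ is non-increasing, $u(s)\le\Delta V\ell/s$.

Now take an observer at rest, and let $p_0(t)$ be the volume fraction remaining on branch 0. This is the quantity computed in the two-branch treatment. Conditioning on $\tau_1\le t$, we obtain our first bound,

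$$
\boxed{\;\langle V_0-V_K\rangle_{t+s}\ \ge\ \Delta V\,[1-p_0(t)]\Big(1-\frac{\ell}{s}\Big).\;} \tag{13}
$$

Thus the release of the entire energy $\Delta V$ follows the first transition with a delay of at most order $\ell$. The bound includes all overlaps, for any number of generations.

### B. Energy-momentum tensor of a primary bubble

We next ask where the energy goes. Consider a single primary bubble nucleated at the origin. By causality, this also describes the parts of any primary bubble that have not yet been reached by another one.

Let $B$ be the ball $r\le t$ at time $t$, and $C$ the solid light cone up to that time. Define

$$
\tau=\sqrt{t^2-r^2},\qquad \mathbf w=\frac{\mathbf x}{t},\qquad E_0=\frac{4\pi}{3}\Delta V\,t^3 . \tag{14}
$$

Applying Eq. (11) to observers through the origin gives $\langle(V_K-V_n)_+\rangle\le u(\tau)$ inside the cone.

The cascade may also go beyond branch $n$. Completing step $j$ requires a point of $\Pi_j$ in a diamond of volume at most $\pi t^4/24$, so

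$$
\langle(V_n-V_K)_+\rangle\le q\,\Delta V,\qquad q\equiv\frac{\pi t^4}{24}\sum_{j\ge n}\frac{\epsilon_j}{\Delta V}\,\Gamma_j . \tag{15}
$$

**Concentration on the light cone.** The tensor $\hat T^{\mu\nu}=T^{\mu\nu}-V_0g^{\mu\nu}$ is conserved and vanishes outside the cone. For $a>0$, introduce the unit timelike vector

$$
\xi^\mu=\frac{(t+a,\mathbf x)}{\tau_a},\qquad \tau_a=\sqrt{(t+a)^2-r^2},\qquad \partial_\mu\xi_\nu=\frac{g_{\mu\nu}-\xi_\mu\xi_\nu}{\tau_a}, \tag{16}
$$

which is smooth on the closed cone. Since $v^\mu v_\mu\le(v^\mu\xi_\mu)^2$, assumption (C) implies $\Theta^{\mu\nu}\partial_\mu\xi_\nu\le0$. Integrating $\partial_\mu(\hat T^{\mu\nu}\xi_\nu)$ up to time $t$ gives

$$
\int dE\;v^\mu\xi_\mu\ \le\ 3\int_C\frac{V_K-V_0}{\tau_a}\,d^4X-\int_B(V_K-V_0)\frac{t+a}{\tau_a}\,d^3x . \tag{17}
$$

From here on, $\int dE$ runs over all positions and velocities at time $t$.

With $\mathbf w_a=\mathbf x/(t+a)$ and $|\mathbf v|\le1$, the integrand on the left satisfies

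$$
v^\mu\xi_\mu=\frac{1-\mathbf v\cdot\mathbf w_a}{\sqrt{1-w_a^2}}\ \ge\ \frac{|\mathbf v-\mathbf w_a|^2+1-w_a^2}{2\sqrt{1-w_a^2}}\ \ge\ \max\Big\{|\mathbf v-\mathbf w_a|,\ \tfrac12\sqrt{1-w_a^2}\Big\}. \tag{18}
$$

We can now send $a\to0$, because $1/\tau$ is integrable. Moreover,

$$
3\int_C\frac{d^4X}{\tau}=t\int_B\frac{d^3x}{\tau}=\pi^2t^3 ,
$$

so $V_0$ may be replaced by $V_n$ on the right of Eq. (17). In every history, therefore,

$$
D(t)\equiv\int dE\,\max\Big\{|\mathbf v-\mathbf w|,\frac{\tau}{2t}\Big\}\le3\int_C\frac{(V_K-V_n)_+}{\tau}\,d^4X+t\int_B\frac{(V_n-V_K)_+}{\tau}\,d^3x . \tag{19}
$$

The part of a hyperboloid of constant $\tau$ lying in $C$ has volume $4\pi\tau^3\int_0^{\omega_m}\sinh^2\omega\,d\omega$, where $\cosh\omega_m=t/\tau$. This is at most $2\pi\tau^3\sinh^2\omega_m\le2\pi\tau t^2$. By Eqs. (12) and (15), the averages of the two terms in Eq. (19) are then at most $6\pi t^2\Delta V\ell$ and $\pi^2t^3q\Delta V$. Hence

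$$
\langle D(t)\rangle\le\eta\,E_0,\qquad \eta\equiv\frac{9\ell}{2t}+\frac{3\pi}{4}\,q . \tag{20}
$$

For $\eta\ll1$, nearly all the released energy moves radially at almost the speed of light. Since $t-r\le\tau^2/t$, most of it lies in a layer of thickness $\mathcal O(\eta^2t)$ behind the primary wall.

**Spherical shape of the shell.** The inner bubbles are random, so we must still show that the layer is uniform. Let $F(\mathbf w)$ be a smooth function on the unit ball, with $|F|\le1$ and directional derivatives bounded by $L$. Energy conservation weighted with $F$ reads

$$
\int dE\,F=\int_B(V_0-V_K)F\,d^3x+\int_0^t\frac{dt'}{t'}\left[\int_B(V_0-V_K)\,\mathbf w\cdot\nabla F\,d^3x+\int dE\,(\mathbf v-\mathbf w)\cdot\nabla F\right]_{t'} , \tag{21}
$$

where $\nabla$ acts on $\mathbf w$. Write $V_0-V_K=\Delta V-(V_K-V_n)$. The terms proportional to $\Delta V$ add up to

$$
\frac{\Delta V\,t^3}{3}\int d^3w\;\nabla\cdot(\mathbf wF)=E_0\bar F ,
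$$

where $\bar F$ is the average of $F$ over the unit sphere.

The other terms are controlled by $D$ and by $M(t)=\int_B|V_K-V_n|\,d^3x$. Using $4\pi r^2|dr|=4\pi r\tau\,d\tau\le2\pi t^2d\tau$, we find

$$
\langle M\rangle\le\Big(\frac{3\ell}{2t}+q\Big)E_0\le\frac{\eta E_0}{2}.
$$

At an earlier time $t'$, the product $\eta E_0$ is at most $(t'/t)^2$ times its value at $t$. Therefore

$$
\Big\langle\Big|\int dE\,F-E_0\bar F\Big|\Big\rangle\le\langle M\rangle+L\int_0^t\frac{dt'}{t'}\langle M+D\rangle_{t'}\le\Big(\frac12+\frac{3L}{4}\Big)\eta E_0 . \tag{22}
$$

The Fourier transform of the source is $\Theta^{\mu\nu}(t,\mathbf k)=\int dE\,v^\mu v^\nu e^{-i\mathbf k\cdot\mathbf x}$. Replacing $v^\mu$ by $w^\mu=(1,\mathbf w)$ changes each component by at most $2D$. We then apply Eq. (22) to $F=w^\mu w^\nu e^{-it\mathbf k\cdot\mathbf w}$, for which $L=2+kt$. This gives our second bound,

$$
\boxed{\;\Big\langle\big|\Theta^{\mu\nu}(t,\mathbf k)-\Theta^{\mu\nu}_{\rm shell}(t,\mathbf k)\big|\Big\rangle\le(4+kt)\,\eta\,E_0 ,\;} \tag{23}
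$$

where, with $\delta_D$ the Dirac function,

$$
\Theta^{\mu\nu}_{\rm shell}(t,\mathbf x)=\frac{\Delta V\,t}{3}\,\delta_D(r-t)\,\hat n^\mu\hat n^\nu,\qquad \hat n^\mu=(1,\hat{\mathbf x}). \tag{24}
$$

Each component is bounded by $\frac{4\pi}{3}(V_0-V_J)t^3$ in every history, so the mean square error also vanishes with $\eta$.

Equation (24) is the tensor of a single runaway wall with latent heat $\Delta V$. Thus, for $\eta\ll1$, the nested bubbles and their collision products act as one such wall at wavelengths comparable to the bubble radius.

### C. Collisions between primary bubbles

If the shells are transparent, they pass through one another. We now show that this is also the outcome in the opposite limit, where they stop each other and form an ideal fluid as in Landau's model [16]. Relativistic shells propagating in a surrounding plasma were studied in Ref. [17]. Here the bubble interiors are nearly empty, and the Standard Model plasma is decoupled.

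Shells of thickness $d$ and radius $R\gg d$ collide in a locally planar way. Choose a frame in which they meet head-on along $z$. Set the clock so that, at $t=d$, their total energy per area $\Sigma$ lies in $|z|\le d/2$. We neglect further changes of vacuum energy and assume

$$
p\ge\max(0,\ c\rho-\rho_\Lambda),\qquad 0<c\le\tfrac13,\qquad \rho_\Lambda=\mathcal O(N^2\Lambda^4), \tag{25}
$$

as is appropriate for matter that becomes a gluon plasma at high density.

Let $\zeta=\sqrt{t^2-z^2}$, $\chi^\mu=(t,0,0,z)/\zeta$ and $G=\min(\zeta,\zeta_f)^c$, with $\zeta_f$ to be chosen below. Then

$$
\partial_\mu(G\,\Theta^{\mu\nu}\chi_\nu)=G'e-\frac{G}{\zeta}\,p_L , \tag{26}
$$

where $e$ and $p_L$ are the energy density and longitudinal pressure in the frame of $\chi$.

For a fluid with rapidity $\omega$ in that frame, $e-\rho=p_L-p=(\rho+p)\sinh^2\omega$. Hence $p_L\ge\max(0,ce-\rho_\Lambda)$. The divergence (26) is at most $\rho_\Lambda\zeta^{c-1}$ for $\zeta<\zeta_f$, and is non-positive for $\zeta>\zeta_f$.

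By causality, the fluid covers a spacetime-rapidity interval of at most $\ln(4t/d)$. The initial flux of the current is less than $2\Sigma d^{\,c}$, and $G/\zeta\ge\zeta_f^c/t$ for $t\ge\zeta_f$. Integrating Eq. (26) gives

$$
\int dz\Big(\Theta^{00}-\frac zt\,\Theta^{0z}\Big)\le2\Sigma\Big(\frac{d}{\zeta_f}\Big)^c+\rho_\Lambda\zeta_f\ln\frac{4t}{d}. \tag{27}
$$

For $\Delta V\sim N^2\Lambda^4$ we have $\Sigma\sim\rho_\Lambda R$. Choosing $\zeta_f=R\,(d/R)^{c/(1+c)}$ makes the right side of order $\Sigma\,(d/R)^{c/(1+c)}\ln(R/d)$.

As $d/R\to0$, the energy therefore returns to two lightlike sheets at $z=\pm t$ within a time $\zeta_f\ll R$. Conservation of energy and momentum fixes their surface densities to be the incoming ones. Both limits thus lead to the bulk flow model [18,19], in which collided shells keep propagating without gaining energy. The convergence in Eq. (27) is slow, and we have not treated intermediate opacity.

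## IV. Impacts of the avalanche on axion cosmology

### A. Onset and end point of the cascade

We now let the axion roll from rest near the hilltop,

$$
\ddot y+3H\dot y=m_\phi^2\sin y . \tag{28}
$$

As in Ref. [5], we consider a transition triggered during the roll, when $H\lesssim m_\phi$ and $\dot y=\mathcal O(m_\phi)$. With $\beta=d\ln\Gamma_0/dt$, the fraction remaining on the initial branch is

$$
p_0=\exp\Big[-\frac{4\pi}{3}\int^t dt'\,\Gamma_0(t')(t-t')^3\Big]\simeq e^{-8\pi\Gamma_0/\beta^4}.
$$

We define the transition time $t_*$ by $p_0=1/e$, and write $S_*=S_0(t_*)$ and $\psi_*=\psi_0(t_*)$. Then

$$
S_*=\ln\frac{8\pi\Lambda^4}{\beta^4},\qquad \sin^3\psi_*=\frac{S_m}{S_*},\qquad \beta=3S_*\,\dot y\cot\psi_* . \tag{29}
$$

We take $S_*\gg1$, $\cot\psi_*=\mathcal O(1)$ and $\psi_*+\delta\le\pi/2$. Then $\beta\gg m_\phi,H$, and the cosmic expansion is negligible during the transition.

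By Eq. (6), every step with $\psi_*<\psi_j\le\pi-\psi_*$ is at least as fast as the first. We choose $n$ to be the first integer with $\psi_n>\pi-\psi_*$. The angle $y_*+n\delta$ then lies between $\pi-\psi_*-\delta/2$ and $\pi-\psi_*+\delta/2$, while $y_*=\psi_*-\delta/2$. Equation (5) gives

$$
2\cos\psi_*\cos\frac\pi N\ <\ \frac{\Delta V}{N^2\Lambda^4}\ \le\ 2\cos\Big(\psi_*-\frac\pi N\Big). \tag{30}
$$

Dividing the lower bound by $\epsilon_0$ yields Eq. (1). For a general $h$ with one inflection point between the hilltop and the minimum, the same construction ends the cascade within one step of the point where $|h'|$ returns to its value at the onset.

It remains to check that the avalanche is fast. Equations (10) and (29) give

$$
\beta\ell_j\simeq3.37\,e^{-(S_*-S_j)/4}. \tag{31}
$$

The steps $1\le j\le n-2$ have $S_j\le S_1$, and there are fewer than $N/2$ of them. The last step has $S_{n-1}\le S_*$ and enters $\ell$ with weight $\epsilon_{n-1}/\Delta V\le\epsilon_1/\Delta V$. Hence

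$$
\beta\ell\le3.4\left[\frac N2\,e^{-(S_*-S_1)/4}+\frac{\epsilon_1}{\Delta V}\right]. \tag{32}
$$

The second term is $\mathcal O(1/N)$, and it is reached only if the last step happens to be marginal. The first is governed by $S_*-S_1$, which is about $6\pi S_*\cot\psi_*/N$ for $\delta\ll\psi_*$.

Similarly, $S_n>S_*$, so step $n$ contributes less than $(\beta t)^4\epsilon_0/(192\Delta V)$ to $q$. Later steps contribute exponentially less. Thus $\eta\ll1$ for typical primary bubbles, $t\sim1/\beta$, whenever $\beta\ell\ll1$.

Table I evaluates these formulas for two examples, using the full sum (12). For these actions, $\beta\ell$ stays small up to $N\sim200$.

**Table I.** Avalanches for $S_*=100$ and $S_m=12.5$, so that $\psi_*=\pi/6$. Energies are in units of the hilltop height $2N^2\Lambda^4$.

| $N$ | $n$ | $S_1$ | $S_{n-1}$ | $S_n$ | $\epsilon_0$ | $\Delta V$ | $(\Delta V/\epsilon_0)^2$ | $\beta\ell$ |
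|---|---|---|---|---|---|---|---|---|
| 40 | 14 | 50 | 77 | 186 | 0.039 | 0.89 | $5\times10^2$ | $6\times10^{-4}$ |
| 100 | 34 | 74 | 90 | 126 | 0.016 | 0.88 | $3\times10^3$ | $1\times10^{-2}$ |

To sum up, for $\beta\ell\ll1$ the cascade is a single transition with the same $\beta$ as its first step. Its strength, up to relative corrections of order $1/N$, is

$$
\boxed{\;\alpha\equiv\frac{\Delta V}{3H_*^2M_{\rm pl}^2}=\frac23\,\frac{f_\phi^2}{M_{\rm pl}^2}\,\frac{m_\phi^2}{H_*^2}\sqrt{1-\Big(\frac{S_m}{S_*}\Big)^{2/3}}\,.\;} \tag{33}
$$

This is of order one for $f_\phi\sim M_{\rm pl}$.

The estimate $\alpha\sim1/N^2$ of Ref. [5] counts the energy of one step as $\mathcal O(\Lambda^4)$. Using $\epsilon_0$ from Eq. (5) would instead give $\mathcal O(1/N)$. All our enhancement factors are measured against this larger two-branch value.

### B. Validity of the approximations

**Motion of the axion.** Within a time $1/\beta$, the relevant $\epsilon_j$ change by a fraction $\mathcal O(1/S_*)$ and the relevant rates by factors of order one. Adding points to any $\Pi_j$ can only increase $K$. The bounds of Sec. III therefore hold with the smallest value of $\Gamma_j$ during the transition for $1\le j<n$, and the largest for $j\ge n$. This changes the error estimates by factors of order one and leaves the leading result intact.

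**Axion dynamics inside the bubbles.** Let $\Delta y$ be the deviation from the homogeneous solution $\bar y$. It vanishes outside the bubbles by causality, so $p_0$ is unaffected. Inside them,

$$
\Box\,\Delta y=m_\phi^2\,[\sin(y+K\delta)-\sin\bar y].
$$

The source is bounded by $2m_\phi^2$, and the retarded Green function is positive. Hence $|\Delta y|\le m_\phi^2t^2$, where $t$ is the time since the earliest nucleation in the past light cone.

The fast steps have $|\partial_yS_j|\le\beta/\dot y$. Their actions therefore shift by at most $(\beta t)^2m_\phi^2/(\beta\dot y)$, which is $\mathcal O(1/S_*)$ for $t\sim1/\beta$. The avalanche ends before the axion can respond to it.

**Non-adjacent branches.** In super Yang-Mills theory, a wall spanning $k$ branches has a tension proportional to $\sin b$, with $b=\pi k/N$ [20]. It releases the energy $2m_\phi^2f_\phi^2\sin b\,\sin(y+b)$. Its thin-wall action is therefore

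$$
S^{(k)}=\frac{S_m}{\sin(\pi/N)}\,\Phi(b),\qquad \Phi(b)=\frac{\sin b}{\sin^3(y+b)} . \tag{34}
$$

The minimum over $\pi/N\le b<\pi-y$ lies either at $b=\pi/N$ or at a stationary point, where $\tan(y+b)=3\tan b$. At such a point, with $x=\tan^2b$,

$$
\Phi^2=\frac{(1+9x)^3}{729\,x^2(1+x)}\ge\frac{16}{27},
$$

with equality at $x=1/3$. The adjacent channel thus has the smallest action at every step $j<n$, provided that

$$
S_*<\frac{4}{3\sqrt3}\,\frac{S_m}{\sin(\pi/N)} . \tag{35}
$$

Both examples in Table I satisfy this condition. When it fails, the primary bubble may jump directly across many branches, a case we do not analyze.

**Friction and heating.** The collision products could invalidate (A) and (B) for later steps. We cannot compute this at strong coupling, but we can estimate the margin.

Inside an uncollided primary bubble, all collision products lie in the causal future of the secondary bubbles. The primary and secondary walls therefore advance into empty vacuum.

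Suppose that at a later step the rate is reduced by a factor $r_j$, and the walls are slowed to a speed $v_j$ in the observer's frame. The diamond volume is then multiplied by $v_j^3$, so $\ell_j$ grows by $(r_jv_j^3)^{-1/4}$. For the middle steps of Table I, this factor would have to approach $10^9$ to make $\beta\ell_j\sim1$. The last few steps have much smaller margins, but each carries only $\mathcal O(1/N)$ of the energy.

Deconfinement or collision-induced transitions [12] might also carry the system beyond branch $n$. This would add at most $V_n$, about 7% of $\Delta V$ in our examples.

### C. Gravitational waves and the remaining axion

Around the spectral peak, Sec. III reduces the source to thin lightlike shells with latent heat $\Delta V$ and an exponential nucleation rate. For this source, Konstandin's fit of the bulk flow model [19] gives, at production,

$$
\Omega_{\rm GW*}(k)\simeq0.064\Big(\frac{\alpha H_*}{\beta}\Big)^2\frac{3\,(k/\bar k)^{0.9}}{2.1+0.9\,(k/\bar k)^3},\qquad \bar k\simeq0.81\,\beta . \tag{36}
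$$

Our $\alpha$ is a fraction of the total energy density and corresponds to $\kappa\alpha/(1+\alpha)$ in that reference.

If collided shells are instead removed immediately, as in the envelope approximation, the peak coefficient is $0.047$ [19]. Intermediate rates of energy loss were studied in Ref. [21]. For any fixed treatment of the collided shells, the power exceeds the two-branch result by

$$
\Big(\frac{\Delta V}{\epsilon_0}\Big)^2>\cot^2\frac{\pi}{N}\,\cot^2\psi_* . \tag{37}
$$

We can also eliminate the dependence on the initial axion value. Write Eq. (28) as $\ddot y=3H(Y-\dot y)$, with $Y=m_\phi^2\sin y/(3H)$. The function $Y$ does not decrease while $y<\pi/2$, so a solution starting from rest obeys $\dot y\le Y$.

Equation (29) then gives $\beta\le S_*m_\phi^2\cos\psi_*/H_*$. Combining this with Eq. (30),

$$
\frac{\alpha H_*}{\beta}>\frac{2\cos(\pi/N)}{3S_*}\,\frac{f_\phi^2}{M_{\rm pl}^2}. \tag{38}
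$$

Within the regime considered, the peak of Eq. (36) therefore satisfies

$$
\boxed{\;\Omega_{\rm GW*}^{\rm peak}\gtrsim2.8\times10^{-6}\Big(\frac{f_\phi}{M_{\rm pl}}\Big)^4\Big(\frac{100}{S_*}\Big)^2 .\;} \tag{39}
$$

The number of colors, the wall tension and the initial misalignment enter only through the logarithm $S_*$.

If the Universe is radiation dominated from then until the usual matter-radiation equality, the present value of $h^2\Omega_{\rm GW}$ is obtained by multiplying by $1.67\times10^{-5}(100/g_*)^{1/3}$ [19]. This gives about $5\times10^{-11}$ for the reference values in Eq. (39). A period of glueball domination would dilute the signal.

The avalanche also depletes the axion. Its energy density before the transition is at most $2N^2\Lambda^4$, and its velocity hardly changes during it. Immediately afterwards,

$$
\rho_\phi\le2N^2\Lambda^4-\Delta V<2N^2\Lambda^4\Big(1-\cos\psi_*\cos\frac\pi N\Big). \tag{40}
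$$

In Table I, at most about 12% of the hilltop energy remains in the axion. A single step would have removed less than 4% of that energy.

## V. Conclusions and discussion

In this work, we have extended the axion-triggered transition of Ref. [5] from two branches to the full Yang-Mills ladder.

First, we bounded the time spent in the intermediate branches. The cascade runs until the slope of the potential returns to its value at the onset, and releases an energy of order $N^2\Lambda^4$.

Second, we showed that this energy forms a spherical lightlike shell at the surface of each primary bubble, with the explicit error bound (23). The result does not depend on what the inner collisions produce, as long as it has the form (7).

Third, we obtained a transition strength with no $1/N$ suppression and the lower limit (39) on the gravitational-wave peak. Around that peak, the spectrum is that of one strong transition. Signatures of the individual steps, if present, must be sought at higher frequencies.

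The bounds (13) and (23) follow from assumptions (A)–(C) without further approximation. Their application to the rolling axion uses the thin-wall rate and an expansion in $1/S_*$. The treatment of friction is an estimate, and the numerical spectrum relies on the published bulk flow fit. For $N$ well above a few hundred, or for $S_m$ close to $S_*$, neighboring rates are similar and the shell description does not apply.

The fate of the released energy deserves further study. A gauge sector that was never reheated receives most of the hilltop energy, so its glueballs can be the dominant relic. For $f_\phi$ near the Planck scale and an early transition, they must decay before nucleosynthesis. Their lifetime then determines how much of the gravitational-wave background survives.
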